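\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathsf{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tip}{end}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{The exact limits of late change-point detection\\ in the preferential attachment random graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
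A preferential attachment graph of size $n$ is observed without its labels, and one asks whether the affine attachment parameter switched from $\delta_0$ to $\delta_1$ for the last $\Delta_n$ vertices. Consistent tests are known when $\Delta_n/\sqrt n\to\infty$, and Du, Gong and Xu proved that all tests are powerless when $\Delta_n/\sqrt n\to0$. We solve the remaining regime, for every out-degree and all admissible $\delta_0\neq\delta_1$, by proving that the model is locally asymptotically normal in $\Delta_n/\sqrt n$. As a consequence, contiguity holds if and only if $\Delta_n=O(\sqrt n)$, and the total variation distance between the hypotheses is $2\Phi(\sigma\Delta_n/(2\sqrt n))-1+o(1)$ for every sequence $\Delta_n$, with a constant $\sigma$ that we identify. We give an asymptotically most powerful test, and show that no test based on the degrees attains its power.
\end{abstract}

\section{Introduction}

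Preferential attachment \cite{BA} is a standard explanation for the heavy-tailed degrees of real networks. In the affine model, vertices arrive one at a time. The vertex arriving at time $t$ sends $m$ edges to earlier vertices, and favors a vertex of degree $k$ in proportion to $k+\delta(t)$. When the mechanism may change over time, one would like to notice the change soon after it occurs, and often only a snapshot of the network is available. Bet, Bogerd, Castro and van der Hofstad \cite{BBCH} formalized this as a test between a constant parameter $\delta_0$ and a parameter that jumps to $\delta_1$ at time $\tau_n=n-\Delta_n$, based on the unlabeled graph at time $n$.

Counting the vertices of minimal degree detects the change when $\Delta_n/\sqrt n\to\infty$ \cite{BBCH}. In the other direction, Kaddouri, Naulet and Gassiat \cite{KNG} proved that the alternative is contiguous to the null when $\Delta_n=o(n^{1/3})$ and $\delta_0>0$, and with a logarithmic loss when $\delta_0=0$. Du, Gong and Xu \cite{DGX} then showed that the total variation distance vanishes when $\Delta_n=o(\sqrt n)$, as conjectured in \cite{BBCH}. These results do not say whether a consistent test exists for $\Delta_n=c\sqrt n$ with $c$ a large constant, what the best power is in this window, or which test achieves it. We answer the three questions.

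\begin{theorem}[Informal]\label{thm:inf1}
If $\Delta_n/\sqrt n\to c$, testing for the change from the unlabeled graph is asymptotically as hard as testing $\mathcal N(0,1)$ against $\mathcal N(c\sigma,1)$ from one observation, where $\sigma=\sigma(m,\delta_0,\delta_1)\in(0,\infty)$. In particular, consistent detection is possible if and only if $\Delta_n/\sqrt n\to\infty$.
\end{theorem}

\begin{theorem}[Informal]\label{thm:inf2}
If $\Delta_n/\sqrt n\to c\in(0,\infty)$, every test that uses only the degrees is strictly suboptimal.
\end{theorem}

Theorem~\ref{thm:inf1} is made precise in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Theorem~\ref{thm:inf2} in Theorem~\ref{thm:deg}. Section~\ref{sec:setting} sets up the problem, Section~\ref{sec:main} states the results and outlines the argument, and Section~\ref{sec:disc} discusses what remains open. The proofs are in Appendices~\ref{app:A}--\ref{app:C}.

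\subsection{Related work}

Earlier change-points were studied in \cite{BJN,BBC}. Without a change-point, the model is locally asymptotically normal in $\delta$ \cite{GV}; there the likelihood is an explicit function of the degrees, which is not the case here.

The closest work is \cite{DGX}. We take two ideas from it: comparing the hypotheses one time step at a time, and writing the one-step likelihood ratio as an average over the candidates for the last vertex. Both \cite{KNG} and \cite{DGX} simplify the likelihood ratio by revealing all but $o(n)$ arrival times. We reveal none, since we need the exact amount of information in the graph.

This leads us to uniform linear extensions, which describe the posterior law of the arrival order (see also \cite{LMS,CX}). We use three classical tools: the order polytope \cite{Sta}, Fishburn's inequality \cite{Fis} together with the FKG method of Shepp \cite{She}, and Sch\"utzenberger's promotion \cite{Sch,EHS}. Fishburn's inequality has been applied to infinite posets before, for instance in \cite{BL}. The locality estimates that we derive from these tools (Lemmas~\ref{lem:local} and~\ref{lem:escape}) appear to be new.

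\section{Setting, definitions and notations}\label{sec:setting}

\subsection{Labeled graphs, unlabeled graphs, linear extensions}

Unless otherwise stated, a graph is a locally finite directed multigraph without directed cycles. An \emph{unlabeled graph} is an isomorphism class of such graphs. We write $\D_\g(v)$ for the total degree of $v$, and $m_\g(v,p)$ for the number of edges $v\to p$. A \emph{leaf} is a vertex with no incoming edge. We write $a\preceq v$ if $a=v$ or a directed path leads from $v$ to $a$, and we set $D(a)=\{v:a\preceq v\}$. A set $D$ is an \emph{up-set} if $D(a)\subset D$ for all $a\in D$. Sets of vertices are identified with the subgraphs they induce.

A \emph{linear extension} of a finite graph $P$ is a bijection $\pi:P\to\{0,\dots,|P|-1\}$ with $\pi(p)<\pi(v)$ whenever $v\to p$. Let $e(P)$ be their number, with $e(\varnothing)=1$, and define
\[
\lambda_v(P)=|P|\,\frac{e(P-v)}{e(P)}\quad\text{if $v$ is a leaf},\qquad \lambda_v(P)=0\quad\text{otherwise}.
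\]
Then $\lambda_v(P)/|P|$ is the probability that $v$ comes last in a uniform linear extension, so
\begin{equation}\label{eq:sum}
\sum_{v\in P}\lambda_v(P)=|P|.
\end{equation}
For a leaf $v$ of an infinite graph $P$, we let $\lambda_v(P)$ be the supremum of $\lambda_v(D)$ over the finite up-sets $D\ni v$.

\subsection{Formal statement of the problem}

We use the model of \cite{BBCH,KNG}. Fix $m\ge1$ and distinct $\delta_0,\delta_1\in(-m,\infty)$. The graph $G_1$ consists of $m$ edges $1\to0$. For $t\ge2$, the graph $G_t$ is obtained from $G_{t-1}$ by adding the vertex $t$ and then, one after the other, edges $t\to V_{t,1},\dots,t\to V_{t,m}$. Given the past, $V_{t,i}$ equals a vertex $p<t$ of current degree $k$ with probability
\[
\frac{k+\delta(t)}{S_{t,i-1}(\delta(t))},\qquad S_{t,i-1}(\delta)=2m(t-1)+i-1+\delta t .
\]
For $0\le\Delta_n<n$ and $\tau_n=n-\Delta_n$, the hypotheses are
\[
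(H_0):\ \delta(t)=\delta_0,\qquad\qquad (H_1):\ \delta(t)=\delta_0\1_{t\le\tau_n}+\delta_1\1_{t>\tau_n}.
\]
The corresponding probabilities are $\PP_0$ and $\PP_1^n$. The observation is the unlabeled version $U_n$ of $G_n$. Its laws are $Q_0^n$ and $Q_1^n$, and $L_n=\frac{dQ_1^n}{dQ_0^n}(U_n)$. The possible values of $G_n$ form the set $\mathfrak S_n$ of graphs on $\{0,\dots,n\}$ in which all edges point to smaller labels and every $v\ge1$ has out-degree $m$.

\subsection{Further notations}

We put $N=n+1$ and $c_n=\Delta_n/\sqrt n$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Constants $C$ may change from line to line and depend on $m,\delta_0,\delta_1$; other dependencies are indicated when they matter.

The distance $\dist$ ignores orientations, and $B_r(v)$ is the ball of radius $r$ around $v$. A function $f(\g,v)$ is \emph{local} if, for some $r$, it depends only on the isomorphism class of the rooted directed graph $B_r(v)$. We use the following known result.

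\begin{theorem}[\cite{BBCS,GHHR}]\label{thm:lwc}
There is a random rooted directed tree $(\T,o)$, the P\'olya point tree with parameters $(m,\delta_0)$, such that $N^{-1}\sum_vf(G_n,v)\to\EE f(\T,o)$ in $\PP_0$-probability for every bounded local $f$.
\end{theorem}

For all $\delta_0>-m$, this is the main theorem of \cite{GHHR} applied to their model (D). That theorem includes the rescaled birth times as marks, and these determine the orientation. Every node of $\T$ has out-degree $m$. The subtree $D(o)$ is a multitype branching process in which each node has a Poisson number of in-neighbors, with a positive and finite random mean. Hence $D(o)$ equals any prescribed finite rooted tree with positive probability.

\section{Main results}\label{sec:main}

\subsection{The observation is the unlabeled graph}

Let $\rho(k)=\frac{k+\delta_1}{k+\delta_0}$ for $k\ge m$, and $\kappa=\big(\frac{2m+\delta_0}{2m+\delta_1}\big)^m$. For a leaf $v$ of $\g$, put
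\[
w_v(\g)=\kappa\prod_p\prod_{j=1}^{m_\g(v,p)}\rho\big(\D_\g(p)-j\big),
\]
and put $w_v(\g)=1$ for the other vertices. These weights are bounded. Our test statistic is the function of $U_n$ defined for $n\ge2$ by
\[
Z_n=\frac{A(G_n)}{\sqrt n},\qquad A(\g)=\sum_v\lambda_v(\g)\big(w_v(\g)-1\big).
\]
For a leaf $u$, let
\begin{equation}\label{eq:xi}
\xi(\g,u)=\sum_v\Big\{\lambda_v(\g)\big(w_v(\g)-1\big)-\lambda_v(\g-u)\big(w_v(\g-u)-1\big)\Big\},
\end{equation}
where the second product is zero for $v=u$. Set $\xi(\g,u)=0$ if $u$ is not a leaf. For a leaf of a finite graph, $\xi(\g,u)=A(\g)-A(\g-u)$. We shall see that the series converges absolutely for $(\T,o)$, almost surely.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $\delta_0\ne\delta_1$ belong to $(-m,\infty)$. The constant
\[
\sigma^2=\EE\big[\lambda_o(\T)\,w_o(\T)\,\xi(\T,o)\big]
\]
is positive and finite, and equals $\lim_n\EE_0Z_n^2$. Under $\PP_0$, $Z_n$ converges in distribution to $\mathcal N(0,\sigma^2)$. If $\Delta_n=O(\sqrt n)$, then
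\[
\log L_n=c_nZ_n-\tfrac12c_n^2\sigma^2+o_{\PP_0}(1).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $0\le\Delta_n<n$ be any sequence.
\begin{enumerate}
\item $\TV(Q_0^n,Q_1^n)=2\Phi(\sigma c_n/2)-1+o(1)$.
\item $(Q_1^n)$ is contiguous to $(Q_0^n)$ if and only if $\Delta_n=O(\sqrt n)$. Contiguity is then mutual.
\item Suppose $c_n\to c\in(0,\infty)$. Every sequence of tests $\psi_n(U_n)$ with $\EE_0\psi_n\to\alpha\in(0,1)$ satisfies $\limsup_n\EE_1^n\psi_n\le\Phi(c\sigma-z_\alpha)$. The test $\1(Z_n>\sigma z_\alpha)$ has asymptotic level $\alpha$ and attains this bound.
\end{enumerate}
\end{corollary}

Both statements are proved in Appendix~\ref{app:main}.

The optimal test does not depend on $\Delta_n$, and its statistic is computable. For $m=1$, the hook length formula for trees gives $\lambda_v=\prod_{a\prec v}|D(a)|/(|D(a)|-1)$ for a leaf $v$. For general $m$, $A(G_n)/N$ is the mean of $w_v-1$ at the last vertex $v$ of a uniform linear extension. Averaging over $n\log n$ independent extensions therefore gives $Z_n$ up to $o_{\PP}(1)$, and each can be drawn in expected polynomial time \cite{Hub}.

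\subsection{Sketch of proof of Theorem \ref{thm:main}}

\subsubsection{Reduction to the last step}

Write $A_t=A(G_t)$ and $\xi_t=A_t-A_{t-1}=\xi(G_t,t)$. If only the last vertex follows the new rule, the likelihood ratio at time $t$ is $1+A_t/t$ up to lower order terms. To pass from one step to $\Delta_n$ steps, we guess that at time $\tau_n+c\sqrt n$ the likelihood ratio is $\exp(cz-c^2\sigma^2/2)$ with $z=A_t/\sqrt n$. We then check that one more step preserves this form, with an $L^1$ error $o(n^{-1/2})$. The check needs only the following proposition. No separate central limit theorem is required, because a likelihood ratio has mean one.

\begin{proposition}\label{prop:key}
We have $\sup_n\EE_0\xi_n^2<\infty$. For every bounded local $f$,
\[
\EE_0\big[f(G_n,n)\,\xi_n\mid U_n\big]\longrightarrow\EE\big[\lambda_o(\T)f(\T,o)\,\xi(\T,o)\big]\qquad\text{in }L^1(\PP_0),
\]
and the expectation on the right is absolutely convergent.
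\end{proposition}

See Appendix~\ref{app:key} for the proof. The positivity of $\sigma$ and the case $c_n\to\infty$ come from the minimal degree test of \cite{BBCH}. Appendix~\ref{app:min} gives a short proof of the form we need.

\begin{proposition}\label{prop:min}
For all large $n$ and all $1\le\Delta_n<n$, a test based on the number of vertices of degree $m$ has sum of errors at most $Cn/\Delta_n^2$.
\end{proposition}

\subsubsection{Locality of the posterior}

The difficulty in Proposition~\ref{prop:key} is that $\lambda_v(G_n)$ depends on the whole graph, and that no product formula for it is available when $m\ge2$. Deleting a leaf $u$ increases every other $\lambda_v$, and by \eqref{eq:sum} the total increase is exactly $\lambda_u-1$. This controls the size of $\xi_n$.

To obtain a limit, we show that $\lambda_v$ is nearly determined by a large ball around $v$ (Lemma~\ref{lem:local}), and that nearly all of the increase takes place close to $u$ (Lemma~\ref{lem:escape}). Both lemmas are deterministic and hold for every finite graph. They rest on promotion, which represents $\lambda_v$ as the mass carried to $v$ along greedy paths.

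\subsection{The observation is the undirected graph}

In \cite{BBCH,DGX} the orientations are hidden as well. This makes no difference. Call an orientation \emph{admissible} if it makes the graph isomorphic to an element of $\mathfrak S_n$.

\begin{proposition}\label{prop:undir}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold with the same $\sigma$ when the undirected unlabeled graph is observed and $Z_n$ is computed from any admissible orientation, except that the identity $\sigma^2=\lim_n\EE_0Z_n^2$ refers to the true orientation.
\end{proposition}

See Appendix~\ref{app:undir} for the proof.

\subsection{The observation is the degree sequence}

Under $H_0$ the degrees are sufficient for $\delta_0$, and they detect the change at the optimal rate. They nevertheless miss part of the information.

\begin{theorem}\label{thm:deg}
Suppose $c_n\to c\in(0,\infty)$. Let $\psi_n$ be tests that depend only on the multiset of degrees of $G_n$, with $\EE_0\psi_n\to\alpha\in(0,1)$. Then $\limsup_n\EE_1^n\psi_n<\Phi(c\sigma-z_\alpha)$.
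\end{theorem}

See Appendix~\ref{app:deg} for the proof.

\section{Discussions and perspectives}\label{sec:disc}

Corollary~\ref{cor:main} gives the optimal asymptotic risk for every sequence $\Delta_n$ and all fixed parameters. The constant $\sigma^2$ is expressed as an expectation on the P\'olya point tree, and we have no closed form for it. We also have not computed how much power the best degree-based test loses.

Our bound on the power remains valid when $\delta_0$ and $\delta_1$ are unknown, but the test that attains it uses both. Estimating $\delta_0$ causes errors of the same order as the signal, so the optimal power with $\delta_0$ unknown is a separate question, which we do not treat. Finally, the proof relies on the uniformity of the posterior law of the arrival order. This property is lost, in general, for non-affine attachment functions.

\appendix

\section{Proof elements common to all observation schemes}\label{app:A}

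\subsection{Linear extensions of a finite graph}

In this subsection $P$ is any finite graph, and $\lambda_v$ means $\lambda_v(P)$. The order polytope is
\[
\mathcal O(P)=\{x\in(0,1)^P:\ x_p<x_v\text{ whenever }v\to p\}.
\]
Its volume is $\vol(P)=e(P)/|P|!$. Let $\mu_P$ be the uniform law on it. Under $\mu_P$, the ranks of the coordinates form a uniform linear extension. They are independent of the sorted coordinates, which are distributed as a sorted i.i.d.\ uniform sample. In particular $\sum_a\mu_P(x_a>s)=(1-s)|P|$.

Since $\mathcal O(P)$ is stable under coordinatewise maximum and minimum, the FKG inequality \cite{KR} shows that bounded increasing functions are nonnegatively correlated under $\mu_P$. Let $D$ be an up-set. The law of $x_D$ under $\mu_P$ has an increasing density with respect to $\mu_D$, and the law of $x_{P\setminus D}$ has a decreasing density with respect to $\mu_{P\setminus D}$. Hence, for bounded increasing $f$,
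\begin{equation}\label{eq:fkg}
\mu_P[f(x_D)]\ge\mu_D[f],\qquad \mu_P[f(x_{P\setminus D})]\le\mu_{P\setminus D}[f].
\end{equation}
We set
\[
\lambda_D(P)=\frac{\vol(P\setminus D)}{\vol(P)}\ge1,\qquad \Lambda(D)=\sum_{v\in D}\lambda_v .
\]
For a leaf $v$ we have $\lambda_{\{v\}}(P)=\lambda_v$. The monotonicity of $\lambda_D$ in the next lemma is a form of Fishburn's inequality \cite{Fis}.

\begin{lemma}\label{lem:comp}
Let $D$ be an up-set of $P$. Suppose that either
\begin{itemize}
\item[(a)] $P'=P\setminus D'$ for an up-set $D'$ of $P$ disjoint from $D$, or
\item[(b)] $P$ is an up-set of the finite graph $P'$.
\end{itemize}
Then, for every nonnegative function $F$ of $x_D$,
\[
\frac{\mu_{P'}[F]}{\lambda_D(P')}\le\frac{\mu_P[F]}{\lambda_D(P)},\qquad\text{and in particular}\qquad\lambda_D(P)\le\lambda_D(P').
\]
Moreover, $|D|\le\Lambda(D)$ and $\lambda_D(P)\le\Lambda(D)^{|D|}$.
\end{lemma}

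\begin{proof}
Under $\mu_P$, the density of $x_D$ at $y\in\mathcal O(D)$ is $\lambda_D(P)\mu_{P\setminus D}(E_y)$. Here $E_y$ is the decreasing event that $x_p<y_v$ for all edges $v\to p$ from $D$ to $P\setminus D$. Define $E_y'$ in the same way for $P'$. We must show that $\mu_{P'\setminus D}(E_y')\le\mu_{P\setminus D}(E_y)$.

In case (a), no edge goes from $D$ to $D'$. So $E_y'=E_y$, and the second inequality of \eqref{eq:fkg} applies. In case (b), $E_y'\subset E_y$ and $P\setminus D$ is an up-set of $P'\setminus D$, so the first inequality of \eqref{eq:fkg} applies. Taking $F=1$ gives the monotonicity of $\lambda_D$.

Now let $D''\subset D$ be an up-set of $P$. By case (a), $\lambda_u(P\setminus D'')\ge\lambda_u$ for all $u\notin D$. With \eqref{eq:sum}, this gives
\[
\sum_{v\in D\setminus D''}\lambda_v(P\setminus D'')\le|P|-|D''|-\sum_{u\notin D}\lambda_u=\Lambda(D)-|D''|.
\]
The choice $D''=D$ yields $|D|\le\Lambda(D)$. Deleting $D$ one leaf at a time writes $\lambda_D(P)$ as a product of $|D|$ factors of the form $\lambda_v(P\setminus D'')$, each at most $\Lambda(D)$.
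\end{proof}

For a leaf $u$ and $v\ne u$, put $\nu_u(v)=\lambda_v(P-u)-\lambda_v(P)$. By Lemma~\ref{lem:comp} and \eqref{eq:sum},
\begin{equation}\label{eq:nu}
\nu_u(v)\ge0,\qquad\sum_{v\ne u}\nu_u(v)=\lambda_u-1.
\end{equation}

Given $x\in\mathcal O(P)$ with distinct coordinates and a vertex $a$, start at $a$ and repeatedly move to the in-neighbor with the smallest coordinate. This \emph{greedy path} stops at a leaf $\tip(a)$, which depends only on $x_{D(a)}$. The next lemma is a form of promotion \cite{Sch,EHS}.

\begin{lemma}\label{lem:promo}
For $s\in[0,1)$ and $v\in P$, we have $(1-s)\lambda_v=\sum_a\mu_P\big(x_a>s,\ \tip(a)=v\big)$.
\end{lemma}

\begin{proof}
Let $v$ be a leaf, the other case being trivial, and fix a rank $j$. Consider a linear extension whose greedy path $a_0,\dots,a_l$ from the vertex of rank $j$ ends at $v$. Erase the label $j$, and move the label of $a_{i+1}$ to $a_i$ for each $i<l$. This gives an order-preserving labeling of $P-v$ by $\{0,\dots,|P|-1\}\setminus\{j\}$.

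The map is a bijection onto such labelings. To invert it, start with a hole at $v$. While the hole has an out-neighbor with label greater than $j$, move the largest label among its out-neighbors into the hole. Finally, put $j$ in the hole.

Thus the greedy path from rank $j$ ends at $v$ with probability $e(P-v)/e(P)=\lambda_v/|P|$, for every $j$. The ranks are independent of the sorted coordinates, of which $(1-s)|P|$ exceed $s$ on average. The formula follows.
\end{proof}

Let $P_R(v)=\{a:D(a)\subset B_R(v)\}$ be the largest up-set contained in $B_R(v)$. Put $\lambda_v^R(P)=\lambda_v(P_R(v))$ if $v$ is a leaf, and $\lambda^R_v(P)=0$ otherwise. This is a local function. By Lemma~\ref{lem:comp}(b), it increases to $\lambda_v(P)$ as $R\to\infty$, also when $P$ is infinite and connected. Connected components play no role here, since $\vol$ is multiplicative over them.

\begin{lemma}\label{lem:local}
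For all integers $k,J\ge1$,
\[
\sum_v\lambda_v^{2kJ}(P)\ge k^{-k/J}\,\#\{a:\Lambda(D(a))\le k\}.
\]
\end{lemma}

\begin{proof}
Call $a$ \emph{good} if $\Lambda(D(a))\le k$. Fix a good $a$ and write $D=D(a)$, so that $|D|\le k$. For $R\ge2k$ and $v\in D$,
\[
D\subset P_{R-k}(a)\subset P_R(v)\subset P_{R+k}(a).
\]
Put $r_a(R)=\lambda_D(P_{R-k}(a))/\lambda_D(P_{R+k}(a))$. Two applications of Lemma~\ref{lem:comp}(b) give
\[
\mu_{P_R(v)}(\tip(a)=v)\ge r_a(R)\,\mu_{P_{R+k}(a)}(\tip(a)=v).
\]
The right-hand side sums to $r_a(R)$ over $v\in D$. Applying Lemma~\ref{lem:promo} with $s=0$ in each graph $P_R(v)$, we obtain
\[
\sum_v\lambda_v^R(P)\ge\sum_{a\text{ good}}r_a(R).
\]
The product of the $r_a(R)$ over $R=2k,4k,\dots,2Jk$ telescopes, and is at least $1/\lambda_D(P)\ge k^{-k}$. Their arithmetic mean is therefore at least $k^{-k/J}$. Average the last display over these $J$ values of $R$, and use that $\lambda_v^R$ increases with $R$.
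\end{proof}

\begin{lemma}\label{lem:escape}
For $s\in(0,1)$ and $r\ge1$,
\[
(1-s)\sum_{u\text{ leaf}}\lambda_u\sum_{v:\,\dist(u,v)\ge r}\nu_u(v)\le s|P|+\frac2r\sum_a\mu_P(x_a>s)\,|D(a)|\,\Lambda(D(a)).
\]
\end{lemma}

\begin{proof}
Fix a leaf $u$. Write $\mu=\mu_P$, $\mu'=\mu_{P-u}$ and $\phi(v)=\min(\dist(u,v)/r,1)$. Let $\tip'$ denote endpoints of greedy paths in $P-u$. Since $\phi(u)=0$, Lemma~\ref{lem:promo} gives
\[
(1-s)\sum_{v\ne u}\phi(v)\nu_u(v)=\sum_{a\ne u}T_a,\qquad
T_a=\mu'\big[\1_{x_a>s}\,\phi(\tip'(a))\big]-\mu\big[\1_{x_a>s}\,\phi(\tip(a))\big].
\]
Let $\eta_a=\mu'(x_a>s)-\mu(x_a>s)$. By \eqref{eq:fkg} we have $\eta_a\ge0$, and
\[
\sum_{a\ne u}\eta_a=-(1-s)+\mu(x_u>s)\le s.
\]
Fix $a\neq u$, and put $D=D(a)$ and $\beta_a=\mu(x_a>s)|D|/r$. As $D$ is connected, $\phi$ oscillates by at most $|D|/r$ on $D$.

If $u\in D$, then $\phi\le\min(1,|D|/r)$ on $D$. Hence $T_a\le\eta_a+\beta_a$.

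If $u\notin D$, then $\tip'(a)$ and $\tip(a)$ are the same function of $x_D$. The function $F=\1_{x_a>s}(\phi(\tip(a))-\min_D\phi)$ is nonnegative, and $\mu[F]\le\beta_a$. We have
\[
\frac{\lambda_D(P-u)}{\lambda_D(P)}=\frac{\lambda_u(P\setminus D)}{\lambda_u},
\]
so Lemma~\ref{lem:comp}(a) gives
\[
T_a\le\eta_a+\mu'[F]-\mu[F]\le\eta_a+\frac{\lambda_u(P\setminus D)-\lambda_u}{\lambda_u}\,\beta_a.
\]

Now multiply by $\lambda_u$, and sum over $a$ and over the leaves $u$. The terms $\eta_a$ contribute at most $s|P|$. The coefficient of $\beta_a$ is at most
\[
\sum_{u\in D}\lambda_u+\sum_{u\notin D}\big(\lambda_u(P\setminus D)-\lambda_u\big)=2\Lambda(D)-|D|.\qedhere
\]
\end{proof}

\subsection{The posterior law and the likelihood ratio}

Multiplying the attachment probabilities gives, for $\g\in\mathfrak S_n$ (see also \cite{GV,KNG}),
\[
\PP_0(G_n=\g)=\frac{(m!)^n}{\prod_{v,p}m_\g(v,p)!}\cdot\frac{\prod_v\prod_{k=m}^{\D_\g(v)-1}(k+\delta_0)}{\prod_{t=2}^n\prod_{i=1}^mS_{t,i-1}(\delta_0)}.
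\]
This depends only on the isomorphism class of $\g$. A relabeling of $\g$ belongs to $\mathfrak S_n$ exactly when it is given by a linear extension, and each such graph arises from the same number of extensions. So, under $\PP_0$ and given $U_n$, the labels form a uniform linear extension.

We record two consequences. First, for every isomorphism-invariant $f$,
\begin{equation}\label{eq:post}
\EE_0[f(G_n,n)\mid U_n]=\frac1N\sum_v\lambda_v(G_n)f(G_n,v).
\end{equation}
Second, let $x\sim\mu_{G_n}$, and let $K\sim\mathrm{Bin}(N,s)$ be independent of $G_n$. Then, up to isomorphism,
\begin{equation}\label{eq:bin}
\big(G_n,\{a:x_a>s\}\big)\quad\text{has the law of}\quad\big(G_n,\{a:a\ge K\}\big).
\end{equation}

The ratio of the transition probabilities from $G_{t-1}$ to $G_t$ under $\delta_1$ and under $\delta_0$ is
\[
W_t=\theta_t\,w_t(G_t),\qquad\theta_t=\kappa^{-1}\prod_{i=1}^m\frac{S_{t,i-1}(\delta_0)}{S_{t,i-1}(\delta_1)}.
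\]
Thus $\EE_0[W_t\mid G_{t-1}]=1$ and $L_n=\EE_0[\prod_{\tau_n<t\le n}W_t\mid U_n]$. Since $\theta_t$ is a rational function of $t$ tending to $1$, the sequence $t(\theta_t-1)$ converges. By \eqref{eq:post},
\begin{equation}\label{eq:ell}
\ell_t:=\EE_0[W_t\mid U_t]=\theta_t\Big(1+\frac{A_t}{t+1}\Big).
\end{equation}
Taking expectations shows that $\EE_0A_t=(t+1)(\theta_t^{-1}-1)$ converges. Therefore
\begin{equation}\label{eq:var}
\EE_0[W_t\xi_t]=\EE_0[\ell_tA_t]-\EE_0A_{t-1}=\frac{\theta_t\,\EE_0A_t^2}{t+1}+o(1).
\end{equation}

\section{Proofs when the observation is the unlabeled graph}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{app:main}

Norms are taken under $\PP_0$. Proposition~\ref{prop:key} with $f(\g,v)=w_v(\g)$ gives
\begin{equation}\label{eq:back}
\big\|\EE_0[W_t\xi_t\mid U_t]-\sigma^2\big\|_1\to0 .
\end{equation}
By \eqref{eq:var}, $\EE_0Z_n^2\to\sigma^2$. In particular $0\le\sigma^2<\infty$ and $(Z_n)$ is tight.

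\paragraph{One step.}
Assume $c_n\le\bar c$. Fix $M>0$ and a smooth compactly supported $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-M,M]$. The function
\[
\Gamma(c,z)=\chi(z-c\sigma^2)\exp(cz-c^2\sigma^2/2)
\]
is smooth, has compact support in $[0,\bar c]\times\mathbb R$, and satisfies
\begin{equation}\label{eq:pde}
\partial_c\Gamma+\sigma^2\partial_z\Gamma=z\Gamma .
\end{equation}
For $\tau_n\le t\le n$, put $z_t=A_t/\sqrt n$ and $\Gamma_t=\Gamma((t-\tau_n)/\sqrt n,z_t)$. Below, derivatives of $\Gamma$ are evaluated at this same point, and error terms are uniform in $t$.

Define $\mathcal K_tY=\EE_0[W_tY\mid U_t]$ for $U_{t-1}$-measurable $Y$. Since $\EE_0[W_t\mid G_{t-1}]=1$, we have $\|\mathcal K_tY\|_1\le\|Y\|_1$. Taylor's formula gives
\[
\Gamma_{t-1}=\Gamma_t-n^{-1/2}(\partial_c\Gamma+\xi_t\,\partial_z\Gamma)+O\big((1+\xi_t^2)/n\big).
\]
Multiply by $W_t$, which is bounded, and condition on $U_t$. On the support of $\Gamma$, the variable $z_t$ is bounded, so \eqref{eq:ell} reads $\ell_t=1+n^{-1/2}z_t+O(1/n)$. Using \eqref{eq:back} and $\sup_t\EE_0\xi_t^2<\infty$, we find
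\[
\mathcal K_t\Gamma_{t-1}-\Gamma_t=n^{-1/2}\big(z_t\Gamma_t-\partial_c\Gamma-\sigma^2\partial_z\Gamma\big)+o_{L^1}(n^{-1/2}).
\]
The main term vanishes by \eqref{eq:pde}.

\paragraph{Summing the steps.}
Let $L_{n,t}=\EE_0[\prod_{\tau_n<j\le t}W_j\mid U_t]$, so that $L_{n,\tau_n}=1$ and $L_{n,n}=L_n$. The law of $(W_t,U_t)$ given $G_{t-1}$ depends only on $U_{t-1}$. Hence $L_{n,t}=\mathcal K_tL_{n,t-1}$, and
\begin{equation}\label{eq:approx}
\|L_n-\Gamma(c_n,Z_n)\|_1\le\|1-\chi(z_{\tau_n})\|_1+\sum_{\tau_n<t\le n}\|\mathcal K_t\Gamma_{t-1}-\Gamma_t\|_1\le\frac{\sigma^2}{M^2}+o(1).
\end{equation}
Here $M$ is arbitrary, $\Gamma$ is bounded for each $M$, and $(Z_n)$ is tight. It follows that $(L_n)$ is uniformly integrable, and that $L_n-\exp(c_nZ_n-c_n^2\sigma^2/2)\to0$ in probability. By tightness we may take logarithms, which proves the expansion.

\paragraph{Normality and positivity.}
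Let $Z$ be a subsequential limit in distribution of $Z_n$. Take $\Delta_n=\lfloor c\sqrt n\rfloor$. Since $\EE_0L_n=1$, uniform integrability gives $\EE e^{cZ}=e^{c^2\sigma^2/2}$ for all $c\ge0$. A Laplace transform that is finite on an open interval determines the law, so $Z\sim\mathcal N(0,\sigma^2)$.

If $\sigma$ were zero, we would have $\|L_n-1\|_1\to0$ for every $c$. For large $c$ this contradicts Proposition~\ref{prop:min}. The theorem is proved.

\paragraph{The corollary.}
Passing to subsequences, we may assume $c_n\to c\in[0,\infty]$. If $c=\infty$, Proposition~\ref{prop:min} gives $\TV(Q_0^n,Q_1^n)\to1$, which also rules out contiguity. If $c<\infty$, then
\[
\TV(Q_0^n,Q_1^n)=\tfrac12\EE_0|L_n-1|\to\tfrac12\EE\big|e^{cZ-c^2\sigma^2/2}-1\big|=2\Phi(c\sigma/2)-1.
\]
The limit of $L_n$ is positive with mean one, so mutual contiguity follows from Le Cam's first lemma \cite[Chapter~6]{vdV}. By his third lemma, $Z_n$ converges to $\mathcal N(c\sigma^2,\sigma^2)$ under $\PP_1^n$. Together with the Neyman--Pearson lemma, this gives the third assertion.\qed

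\subsection{Proof of Proposition \ref{prop:key}}\label{app:key}

We work under $\PP_0$, and $\lambda_v,\lambda_v^R,\nu_u$ refer to $G_n$ unless another graph is indicated.

\subsubsection{Moment estimates}

For $\varepsilon\in(0,1)$, let $b_v=\#\{a\preceq v:a\ge\varepsilon n\}$.

\begin{lemma}\label{lem:mom}
For every $\varepsilon\in(0,1)$,
\[
\EE_0\sum_{a\ge\varepsilon n}|D(a)|^3+\EE_0\sum_vb_v^3+\EE_0\sum_{a\ge\varepsilon n}|D(a)|\Lambda(D(a))\le C_\varepsilon n,\qquad\EE_0\sum_v\lambda_v^3\le Cn.
\]
\end{lemma}

\begin{proof}
Given $G_{t-1}$, the vertices $V_{t,1},\dots,V_{t,m}$ are draws from a P\'olya urn, hence exchangeable. So for every $i$,
\begin{equation}\label{eq:urn}
\PP_0(V_{t,i}=p\mid G_{t-1})=\frac{\D_{G_{t-1}}(p)+\delta_0}{S_{t,0}(\delta_0)},\qquad S_{t,0}(\delta_0)\ge(m+\delta_0)t.
\end{equation}

Fix $a\ge\varepsilon n$, and let $Y_t$ be the size of $D(a)$ in $G_t$. Every edge entering $D(a)$ starts in $D(a)$, so the total degree of this set in $G_t$ is at most $2mY_t$. Thus $Y_t=Y_{t-1}+1$ with conditional probability at most $CY_{t-1}/t$, and $Y_t=Y_{t-1}$ otherwise. It follows that $\EE_0Y_t^3\le(1+C/t)\EE_0Y_{t-1}^3$. Since $Y_a=1$, we get $\EE_0|D(a)|^3\le C_\varepsilon$.

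Next let $\Psi_t=\sum_{v\le t}(\D_{G_t}(v)+\delta_0)b_v^3$, which vanishes for $t<\varepsilon n$. As $b_t\le1+\sum_ib_{V_{t,i}}$, we have $\Psi_t\le\Psi_{t-1}+C+C\sum_ib_{V_{t,i}}^3$. By \eqref{eq:urn}, $\EE_0\Psi_t\le(1+C/t)\EE_0\Psi_{t-1}+C$. Hence $\EE_0\Psi_n\le C_\varepsilon n$, which bounds $\EE_0\sum_vb_v^3$.

Lemma~\ref{lem:promo} gives $\lambda_v\le2\mu_{G_n}[\#\{a\preceq v:x_a>1/2\}]$. By Jensen's inequality and \eqref{eq:bin}, with $\varepsilon=1/4$ and $K\sim\mathrm{Bin}(N,1/2)$,
\[
\EE_0\sum_v\lambda_v^3\le8\,\EE_0\sum_vb_v^3+8N^4\,\PP(K<n/4)\le Cn.
\]

Finally, use $|D(a)|\lambda_v\le|D(a)|^2+\lambda_v^2$ and $b_v\lambda_v^2\le b_v^3+\lambda_v^3$ to get
\[
\sum_{a\ge\varepsilon n}|D(a)|\Lambda(D(a))\le\sum_{a\ge\varepsilon n}|D(a)|^3+\sum_v(b_v^3+\lambda_v^3).\qedhere
\]
\end{proof}

We can now bound $\EE_0\xi_n^2$. For a leaf $u$ of $\g=G_n$,
\begin{equation}\label{eq:dec}
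\xi(\g,u)=\lambda_u(w_u(\g)-1)-\sum_{v\ne u}\nu_u(v)(w_v(\g-u)-1)+\sum_{v\ne u}\lambda_v\big(w_v(\g)-w_v(\g-u)\big).
\end{equation}
By \eqref{eq:nu}, the first two terms are $O(\lambda_u)$. For a leaf $v\ne u$, the bound $|\rho(k)-1|\le C/k$ gives $|w_v(\g)-w_v(\g-u)|\le C\sum_p1/\D_\g(p)$, where $p$ ranges over the common out-neighbors of $u$ and $v$. Put $\bar\lambda_p=\D_\g(p)^{-1}\sum_{v:v\to p}\lambda_v$. Then
\[
|\xi(\g,u)|\le C\lambda_u+C\sum_{p:u\to p}\bar\lambda_p .
\]
Jensen's inequality gives $\D_\g(p)\bar\lambda_p^3\le\sum_{v:v\to p}\lambda_v^3$. Therefore
\[
\sum_u\lambda_u\,\xi(\g,u)^2\le C\sum_u\lambda_u^3+C\sum_p\D_\g(p)\bar\lambda_p^3\le C\sum_v\lambda_v^3.
\]
By \eqref{eq:post} and Lemma~\ref{lem:mom}, $\EE_0\xi_n^2\le C$.

\subsubsection{Local approximation}

By Lemma~\ref{lem:mom}, the expected proportion of vertices $a$ with $\Lambda(D(a))>k$ is at most $\varepsilon+1/N+C_\varepsilon/k$. In Lemma~\ref{lem:local}, choose $\varepsilon$ small, then $k$ large, then $J$ large. With \eqref{eq:sum}, this gives
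\begin{equation}\label{eq:L1}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1N\EE_0\sum_v(\lambda_v-\lambda_v^R)=0.
\end{equation}
By \eqref{eq:bin} and Lemma~\ref{lem:mom} with $\varepsilon=s/2$, the sum over $a$ in Lemma~\ref{lem:escape} has expectation at most $C_sn$. Indeed, the event $K<sn/2$ is exponentially unlikely, and the sum never exceeds $N^3$. Use \eqref{eq:post}, and let $r\to\infty$ and then $s\to0$, to obtain
\begin{equation}\label{eq:L2}
\lim_{r\to\infty}\limsup_{n\to\infty}\EE_0\sum_{v:\,\dist(n,v)\ge r}\nu_n(v)=0.
\end{equation}

Let $f$ be bounded and local. Apply Theorem~\ref{thm:lwc} to $\min(\lambda_v^R,M)f$, and let $M,R\to\infty$, using \eqref{eq:L1} and the third moment bound. The case $f=1$ shows that $\EE\lambda_o(\T)=1$. Writing $\hat\EE[\,\cdot\,]=\EE[\lambda_o(\T)\,\cdot\,]$, we get from \eqref{eq:post} that
\begin{equation}\label{eq:LLN}
\EE_0[f(G_n,n)\mid U_n]\longrightarrow\hat\EE f(\T,o)\qquad\text{in }L^1.
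\end{equation}
In particular, $|B_r(n)|$ is tight for every $r$.

We will use a counting bound. In any finite graph, for nonnegative numbers $y_v$,
\begin{equation}\label{eq:count}
\sum_{p:\,|B_{2r}(p)|\le M}\ \sum_{v\in B_r(p)}y_v\le M\sum_vy_v,
\end{equation}
because $v\in B_r(p)$ implies $B_r(v)\subset B_{2r}(p)$.

For $r\ge2$, define $\xi^r(\g,u)$ by restricting the sum in \eqref{eq:xi} to $v\in B_r(u)$. Define $\xi^{r,R}(\g,u)$ by also replacing $\lambda$ with $\lambda^R$ in both products. The function $\xi^{r,R}$ is local. We claim that for every $\eta>0$,
\begin{equation}\label{eq:claim}
\lim_{r\to\infty}\limsup_{R\to\infty}\limsup_{n\to\infty}\PP_0\big(|\xi_n-\xi^{r,R}(G_n,n)|>\eta\big)=0.
\end{equation}
Outside $B_r(n)$ the weights in $G_n$ and $G_{n-1}$ agree. So $|\xi_n-\xi^r(G_n,n)|\le C\sum_{\dist(n,v)>r}\nu_n(v)$, which is controlled by \eqref{eq:L2}. Next, with $y_v(\g)=\lambda_v(\g)-\lambda_v^R(\g)$,
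\[
|\xi^r-\xi^{r,R}|(G_n,n)\le C\sum_{v\in B_r(n)}y_v(G_n)+C\sum_{i=1}^m\ \sum_{v\in B_r^{G_{n-1}}(V_{n,i})}y_v(G_{n-1}).
\]
Consider the event $\{\lambda_n\le M,\ |B_{2r+1}(n)|\le M\}$. Its probability is close to one when $M$ is large, uniformly in $n$, since $\EE_0\lambda_n=N^{-1}\EE_0\sum_v\lambda_v^2\le C$.

By \eqref{eq:post} and \eqref{eq:count}, the first sum restricted to this event has expectation at most $M^2N^{-1}\EE_0\sum_vy_v(G_n)$. On the same event, the ball of radius $2r$ around $V_{n,i}$ in $G_{n-1}$ has at most $M$ vertices, and so $V_{n,i}$ has degree at most $mM$. By \eqref{eq:urn} and \eqref{eq:count}, the second sum restricted to the event has expectation at most $CM^2n^{-1}\EE_0\sum_vy_v(G_{n-1})$. Now \eqref{eq:L1} proves \eqref{eq:claim}.

\subsubsection{Passage to the limit}

Apply \eqref{eq:count} with $y_v=\lambda_v^R$. Theorem~\ref{thm:lwc} and monotone convergence give
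\[
\EE\Big[\1_{|B_{2r}(o)|\le M}\sum_{v\in B_r(o)}\lambda_v(\T)\Big]\le M .
\]
So all the $\lambda_v(\T)$ are almost surely finite. Suppose that $o$ is a leaf, and apply \eqref{eq:nu} in the largest up-set contained in $B_R(o)$. Letting $R\to\infty$ shows that the differences $\lambda_v(\T-o)-\lambda_v(\T)$, $v\ne o$, are nonnegative with sum at most $\lambda_o(\T)-1$. Hence the series defining $\xi(\T,o)$ converges absolutely, and $\xi(\T,o)=\lim_r\lim_R\xi^{r,R}(\T,o)$ almost surely.

Let $[\,\cdot\,]_M$ denote truncation to $[-M,M]$. Apply \eqref{eq:LLN} to $f\cdot[\xi^{r,R}]_M$. Then let $R\to\infty$ and $r\to\infty$, using \eqref{eq:claim} and dominated convergence. This gives
\[
\EE_0\big[f(G_n,n)[\xi_n]_M\mid U_n\big]\to\hat\EE\big[f\cdot[\xi]_M\big]\qquad\text{in }L^1.
\]
The same argument gives $\hat\EE[\xi]_M^2=\lim_n\EE_0[\xi_n]_M^2\le C$, so $\hat\EE\xi^2\le C$. The truncation errors are thus $O(1/M)$ on both sides, and letting $M\to\infty$ completes the proof.\qed

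\subsection{Proof of Proposition \ref{prop:min}}\label{app:min}

Let $X_t$ be the number of vertices of degree $m$ in $G_t$. Under either hypothesis, $|X_t-X_{t-1}|\le m$ and
\[
\EE[X_t\mid G_{t-1}]=1+q_t(\delta(t))X_{t-1},\qquad q_t(\delta)=\prod_{i=1}^m\Big(1-\frac{m+\delta}{S_{t,i-1}(\delta)}\Big)\in[0,1].
\]
Hence $\Var X_t\le\Var X_{t-1}+m^2$, and $\Var X_n\le m^2n$. The recursion also gives
\[
\EE_1^nX_n-\EE_0X_n=\sum_{\tau_n<t\le n}\big(q_t(\delta_1)-q_t(\delta_0)\big)\,\EE_0X_{t-1}\prod_{t<j\le n}q_j(\delta_1).
\]
Since $S_{t,i-1}(\delta)=t(m+\delta)+m(t-2)+i-1$, the function $q_t$ is nonincreasing. All the terms therefore have the same sign. Moreover,
\[
q_t(\delta)=1-\frac{m(m+\delta)}{(2m+\delta)t}+O(t^{-2}),
\]
where the coefficient of $1/t$ is strictly monotone in $\delta$. This implies $\EE_0X_t\ge t/C$. It also shows that, for large $n$, each term with $t>n/2$ has absolute value at least $1/C$. There are at least $\Delta_n/2$ such terms. Threshold $X_n$ halfway between its two means and apply Chebyshev's inequality.\qed

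\section{Proofs for the coarser observations}\label{app:C}

\subsection{Proof of Proposition \ref{prop:undir}}\label{app:undir}

Let $\g=G_n$, and let $\g'$ be another admissible orientation. Each has a unique sink, that is, a vertex of out-degree zero. Call these $r$ and $r'$, and let $I=\{a:a\preceq r'\text{ in }\g\}$.

The set $I$ contains $r$ and spans $m(|I|-1)$ edges. This number is also the total out-degree of $I$ in $\g'$. So no edge leaves $I$ in either orientation, and $H=\g\setminus I$ is an up-set of both. The two orientations agree on $H$. Indeed, they have the same out-degrees there, so a nonempty set of disagreements would contain a directed cycle.

We claim that $I$ is the vertex set of a directed path of $\g$. Suppose $|I|\ge2$. In $\g[I]$ the only leaf is $r'$, so every vertex other than $r$ and $r'$ has degree greater than $m$ within $I$. A leaf of $\g'[I]$ has degree $m$ and differs from $r'$, so it must be $r$. The second vertex in a linear extension of $\g[I]$ sends $m$ edges to $r$, and is therefore its only neighbor in $I$. Delete $r$ and argue by induction on $\g[I]$ and $\g'[I]$.

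Set $\lambda_v(H)=0$ for $v\in I$. By Lemma~\ref{lem:comp}(b) and \eqref{eq:sum}, $\sum_v|\lambda_v(\g)-\lambda_v(H)|=|I|$, and the same holds for $\g'$. The weights $w_v$ of the two orientations agree on $H$. Hence $|A(\g)-A(\g')|\le C|I|$.

Apply Lemma~\ref{lem:mom} to $G_{2^{j+1}}$ with $\varepsilon=1/2$. The largest number of vertices that a directed path has in $[2^j,2^{j+1})$ is at most $\max_vb_v$, whose expectation is at most $C2^{j/3}$. Summing over $j$, the longest directed path of $G_n$ has expected length $O(n^{1/3})$. So changing the orientation changes $Z_n$ by $o_{\PP_0}(1)$.

By \eqref{eq:approx}, $L_n$ is then approximated in $L^1$, to any accuracy, by functions of the undirected unlabeled graph. The likelihood ratio of that graph is the conditional expectation of $L_n$ given it, and thus differs from $L_n$ by $o(1)$ in $L^1$. Since Proposition~\ref{prop:min} uses only degrees, all the conclusions carry over.\qed

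\subsection{Proof of Theorem \ref{thm:deg}}\label{app:deg}

We construct a statistic that is orthogonal to all functions of the degrees, but correlated with the optimal test.

\subsubsection{Construction}

Fix an integer $k\ge1$, to be chosen below; constants may now depend on $k$. A \emph{broom} is an up-set that consists of a directed path $q_k\to\dots\to q_1$ and two leaves, called \emph{bristles}, each sending one edge to $q_k$. It spans no other edge. Let $n_1(\g)$ and $n_2(\g)$ be the numbers of leaves and of bristles of $\g$. By Theorem~\ref{thm:lwc} and the remark following it, $n_i(G_n)/N$ converges in probability to a constant $\beta_i>0$.

Let $f_1(\g,u)$ be the indicator that $u$ is a leaf whose edges go to $m$ distinct leaves of $\g-u$. Let $f_2(\g,u)$ be $f_1(\g,u)$ times the number of these targets that are bristles of $\g-u$. Both functions are bounded and local. Define
\[
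h(\g,u)=\frac{n_1(\g-u)f_2(\g,u)-m\,n_2(\g-u)f_1(\g,u)}{|\g|},\qquad h_n=h(G_n,n).
\]
Given $G_{n-1}$ and $f_1(G_n,n)=1$, the targets of $n$ form a uniform $m$-subset of the leaves of $G_{n-1}$, and the multiset of degrees of $G_n$ is determined. Hence, for every test $\psi_n$ based on the degrees,
\begin{equation}\label{eq:orth}
\EE_0[h_n\mid G_{n-1}]=0,\qquad\EE_0[h_n\psi_n]=0.
\end{equation}
The same observation gives $\hat\EE f_1=\big(\beta_1\frac{m+\delta_0}{2m+\delta_0}\big)^m>0$ and $\beta_1\hat\EE f_2=m\beta_2\hat\EE f_1$. By Proposition~\ref{prop:key},
\[
\EE_0[h_n\xi_n\mid U_n]\to\gamma:=m\beta_2\,\hat\EE f_1\cdot\Big(\frac{\hat\EE[f_2\xi]}{\hat\EE f_2}-\frac{\hat\EE[f_1\xi]}{\hat\EE f_1}\Big)\qquad\text{in }L^1.
\]

We now choose $k$ so that $\gamma\ne0$. Suppose $f_1(G_n,n)=1$. Then $w_n(G_n)=w^*:=\kappa\rho(m)^m$, and the last sum in \eqref{eq:dec} vanishes. By \eqref{eq:nu},
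\[
\xi_n=w^*-1+\sum_{v\text{ leaf of }G_{n-1}}\nu_n(v)\big(w^*-w_v(G_{n-1})\big).
\]
As $\rho$ is strictly monotone, every nonzero term of the sum has the sign of $\delta_1-\delta_0$. If a target $p$ of $n$ is a bristle, then $\nu_n(p)=\lambda_p(G_{n-1})\ge(k+2)/2$, by Lemma~\ref{lem:comp}(b) applied to its broom. In addition, $w_p(G_{n-1})$ contains the factor $\rho(m+1)$, so
\[
|w^*-w_p(G_{n-1})|\ge w^*\,|1-\rho(m+1)/\rho(m)|>0 .
\]
Therefore $|\hat\EE[f_2\xi]|/\hat\EE f_2\to\infty$ as $k\to\infty$. The other ratio in $\gamma$ does not depend on $k$, so $\gamma\ne0$ for large $k$.

\subsubsection{A second moment bound}

Let $A'(\g)=\sum_v\lambda_v(\g)h(\g,v)$, so that $\EE_0[h_n\mid U_n]=A'(G_n)/N$. In $\g=G_n$, write $u\sim v$ if $u$ and $v$ are joined by a path of length at most $k+3$ whose vertices all have degree at most $3m+2$. Each vertex is related to at most $C$ others.

The vertices of a broom have degree at most $m+2$. Deleting a leaf $u$ can only create or destroy leaves and brooms that contain $u$ or one of its out-neighbors. So the deletion changes $n_1$ and $n_2$ by at most $C$. For another leaf $v$, it changes $f_1(\cdot,v)$ or $f_2(\cdot,v)$ only if $v\sim u$. Thus $|h(\g,v)-h(\g-u,v)|\le C/n+C\1_{u\sim v}$. Decomposing as in \eqref{eq:dec} and using $\lambda_u\ge1$, we get
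\[
|A'(\g)-A'(\g-u)|\le C\lambda_u+C\sum_{v\sim u}\lambda_v .
\]
By \eqref{eq:post}, $\EE_0|A'(G_n)-A'(G_{n-1})|\le CN^{-1}\EE_0\sum_v\lambda_v^2\le C$. With \eqref{eq:orth}, this yields
\[
N^{-1}\EE_0A'(G_n)^2=\EE_0\big[h_n\big(A'(G_n)-A'(G_{n-1})\big)\big]\le C.
\]
Hence $Z_n':=\sqrt n\,\EE_0[h_n\mid U_n]$ is bounded in $L^2$.

\subsubsection{Conclusion}

Let $\varphi$ be smooth with compactly supported derivative, and let $Z\sim\mathcal N(0,\sigma^2)$. The variable $Z_n-\xi_n/\sqrt n$ is a function of $G_{n-1}$. So \eqref{eq:orth} and Taylor's formula give
\begin{align*}
\EE_0[\varphi(Z_n)Z_n']&=\sqrt n\,\EE_0\big[\big(\varphi(Z_n)-\varphi(Z_n-\xi_n/\sqrt n)\big)h_n\big]\\
&=\EE_0[\varphi'(Z_n)h_n\xi_n]+O(n^{-1/2})\longrightarrow\gamma\,\EE\varphi'(Z).
\end{align*}
Put $z=\sigma z_\alpha$. Approximate $\1_{(z,\infty)}$ by such functions $\varphi$, using the $L^2$ bound on $Z_n'$. This gives
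\begin{equation}\label{eq:corr}
\EE_0\big[\1_{Z_n>z}\,Z_n'\big]\to\gamma\,\Phi'(z_\alpha)/\sigma\ne0.
\end{equation}

Suppose the theorem fails. By Corollary~\ref{cor:main}, $\EE_1^n\psi_n\to\Phi(c\sigma-z_\alpha)$ along a subsequence. Put $l=\exp(cz-c^2\sigma^2/2)$ and $\psi_n^*=\1_{L_n>l}$. The test $\psi_n^*$ has the same limiting level and power as $\psi_n$, so along this subsequence
\[
\EE_0\big[|\psi_n^*-\psi_n|\,|L_n-l|\big]=\EE_0\big[(\psi_n^*-\psi_n)(L_n-l)\big]\to0 .
\]
The limit law of $L_n$ has no atom. Hence $\psi_n-\psi_n^*\to0$ in $L^2$, and by Theorem~\ref{thm:main} also $\psi_n-\1_{Z_n>z}\to0$ in $L^2$. But $\EE_0[\psi_nZ_n']=0$ by \eqref{eq:orth}, which contradicts \eqref{eq:corr}.\qed

\end{document}
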